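# Exact Operator Sensing: Interaction Geometry from One or Three Eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many eigenstates reveal which spins of a Heisenberg magnet interact? The O-Sensing protocol of Meng and Shi indicates numerically that a few are enough, but it has no recovery guarantee and loses accuracy at intermediate edge densities. Here we prove recovery theorems. For generic couplings on any connected graph with $N\ge5$ sites, other than a star, three eigenstates fix the Hamiltonian up to scale and the shifts forced by spin rotation symmetry. The states are restricted only through their total spins. On graphs that split into two connected non-star parts of at least ten sites, one eigenstate suffices. For arbitrary couplings, including uniform and random-sign ones, the states in a logarithmic energy window force every compatible few-body operator to be conserved. A polynomial-time readout then recovers Erdős–Rényi geometries with probability $1-O(1/N)$ at all intermediate densities, with no confusion regime.

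## I. Introduction

An inverse problem raises two questions: whether the data determine the answer, and whether the answer can be extracted efficiently. Both are delicate when the data are eigenstates of a many-body system, because an eigenstate of the Hamiltonian may also be an eigenstate of many other few-body operators.

Chertkov and Clark [1] and Qi and Ranard [2] identified these operators with the kernel of a covariance matrix. Qi and Ranard also showed that reconstruction is generically unique, assuming that one uniquely reconstructible Hamiltonian exists at the given size. They checked this assumption numerically for chains of up to twelve qubits. Zhou and Zhou counted the independent equations supplied by an eigenstate, with and without symmetry [3], and Ref. [4] studies eigenvectors of linear families by algebraic geometry. Provable structure learning is available from Gibbs states [5], but those guarantees do not cover individual eigenstates.

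The closest work is O-Sensing, by Meng and Shi [6]. They treat the interaction graph as unknown, search the kernel for a sparse basis, and select the Hamiltonian by spectral entropy. Their evidence is numerical, with $N=14$ for random graphs. The sparse search relaxes an NP-hard problem, and its success rate drops in a "confusion" regime where an operator on the complement graph competes with the Hamiltonian.

In this work we determine the relevant kernel exactly and replace the sparse search by linear algebra. The guarantees are as follows.

| Result | Couplings | Connected graphs | Data |
|---|---|---|---|
| Theorem 1 | generic | all non-stars, $N\ge5$ | three eigenstates |
| Theorem 2 | generic | two non-star parts of $\ge10$ sites | one eigenstate |
| Theorem 3, Corollary | arbitrary | all prime graphs | a logarithmic energy window |

The first two results establish, for Heisenberg models of unbounded size and unknown geometry, the kind of uniqueness that Ref. [2] assumes. Their main tool is the permutation of energy levels under analytic continuation in the couplings. For the Gaudin model, this monodromy is known to contain the alternating group in many cases [7]. We prove a version for every tree and all spin sectors jointly.

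## II. The Sensing Framework

### A. Exchange models on hidden graphs

Let $P_{ij}=(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/2$ exchange two spins. For a real array $K$ indexed by the $N_p=\binom N2$ pairs, set

$$H_K=\sum_{i<j}K_{ij}P_{ij}.$$

The Hamiltonian is $H=H_J$, where the support of $J$ is the edge set of an unknown connected graph $G$. We write $g=\max_i\sum_j|J_{ij}|$.

A statement holds for *generic* $J$ if it holds outside a proper algebraic subset of the couplings on $G$. It then holds almost surely after arbitrarily weak, independent, continuous disorder is added to the existing bonds. Absent bonds stay absent.

Eigenstates are taken to have definite total spin $S$, and $r=N/2-S$ is their *magnon number*. A *star* is a tree in which one site is joined to all the others.

### B. Parent subspace and forced shifts

For a set of eigenstates, let

$$\mathcal K=\{K:\ \text{each sampled state is an eigenvector of }H_K\}.$$

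As in Refs. [1,2], $\mathcal K=\ker M$, where $M_{ef}$ is the average over the sampled states of $\mathrm{Re}\langle P_eP_f\rangle-\langle P_e\rangle\langle P_f\rangle$. Only correlators of at most four spins enter.

Some elements of $\mathcal K$ are forced. The all-ones array $\mathbf 1$ gives $C=H_{\mathbf 1}$, which is a function of total spin. On singlets, each $R_i=\sum_{j\ne i}P_{ij}$ is also a scalar. Hence $\mathcal K$ always contains $\mathrm{span}(J,\mathbf 1)$. If every sampled state is a singlet, it also contains the $N$-dimensional space

$$\mathcal R=\{K:\ K_{ij}=a_i+a_j\}.$$

### C. Geometry readout

Suppose that $\dim\ker M=2$, which can be checked from the data, and that $J$ is not constant. A unit vector $\mathbf u\in\ker M$ orthogonal to $\mathbf 1$ is then

$$\mathbf u=\pm\frac{J-\bar J\,\mathbf 1}{\|J-\bar J\,\mathbf 1\|},\tag{1}$$

where $\bar J$ is the mean over all pairs. The operator $H_{\mathbf u}$ is traceless in each spin sector. We select the plus sign by requiring $\langle H_{\mathbf u}\rangle<0$ in a sampled state that lies below the mean energy of its sector.

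The non-edges can now be read from Eq. (1).

- For a uniform antiferromagnet, $\mathbf u$ takes two values, and the non-edges carry the lower one.
- For couplings $\pm1$, with both signs and a non-edge present, $\mathbf u$ takes three values, and the non-edges carry the middle one.
- For distinct couplings and at least two non-edges, the non-edges carry the only repeated value.

For $N\ge5$, the number of distinct values tells which case applies. Only the first case needs the sign. Subtracting the non-edge value gives $J$ up to scale. The procedure takes $O(N^6)$ arithmetic operations and makes no comparison of sparsity.

If we know only that $\mathcal K\subseteq\mathbb RJ+\mathcal R$, we take any $K\in\mathcal K\setminus\mathcal R$ and form the cycle sums

$$K_{ij}-K_{jk}+K_{kl}-K_{li}.\tag{2}$$

These vanish on $\mathcal R$. For generic $J$, such a sum is therefore zero exactly when all four pairs are non-edges. This recovers $G$ whenever every non-edge lies on a four-cycle of non-edges.

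## III. Exact Results

### A. Geometry reconstruction

**Theorem 1 (three eigenstates).** *Let $G$ be connected, not a star, with $N\ge5$. For generic $J$, any three eigenstates from distinct multiplets with $r\ge2$ satisfy:*

*(i) $\mathcal K=\mathrm{span}(J,\mathbf 1)$ if at most one of them is a singlet;*

*(ii) $\mathcal K=\mathbb RJ+\mathcal R$ if all three are singlets.*

The proof is in Appendix B. Any four multiplets with $r\ge2$ contain a triple of one of these two types. The theorem is sharp in three respects.

- **Stars must be excluded.** A star with distinct couplings is one of the commuting Gaudin operators $\sum_{l\ne k}P_{kl}/(z_k-z_l)$ [8]. Stars with different centers thus share an entire eigenbasis.
- **Two states do not always suffice.** At $N=5$, two doublets impose at most $4+3$ conditions on ten unknowns.
- **The condition $r\ge2$ is needed.** A state with $r\le1$ imposes at most $N-2$ conditions.

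On larger graphs, one state is usually enough.

**Theorem 2 (one eigenstate).** *Let $G$ be connected. Suppose its sites split into two sets of size at least ten, each inducing a connected graph that is not a star. For generic $J$, every single eigenstate with $r\ge8$ has $\mathcal K=\mathrm{span}(J,\mathbf 1)$ if $S>0$, and $\mathcal K=\mathbb RJ+\mathcal R$ if $S=0$.*

The proof is in Appendix C. The hypothesis holds for every graph with $N\ge20$ that has a path through all its sites. It therefore holds, with probability tending to one, for Erdős–Rényi graphs with $N_e\ge N\ln N$ edges [9].

The conditions on $r$ are mild for low-lying antiferromagnetic states. If $J\ge0$, Gershgorin's theorem bounds the energies in sector $r$ below by $\sum_{i<j}J_{ij}-2rg$. The mean of the full spectrum is $\frac12\sum_{i<j}J_{ij}$. Every state below that mean thus has $r\ge\sum_{i<j}J_{ij}/(4g)$.

### B. Symmetry discovery

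Isotropy need not be assumed. The library of Ref. [6] has a part that is even under the global spin flip, spanned by $\sigma_i^z\sigma_j^z$ and $\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y$. Its one-body and three-body operators are odd.

**Proposition.** *In Theorem 1(i), or in Theorem 2 with $S>0$, let the states have $S^z=0$, and let one of them have $r\ge4$. For generic $J$, the parent subspace in the library of Ref. [6] splits into even and odd parts. The odd part annihilates the states. The even part has dimension $N+2$ and is spanned, up to constants, by $H$, $C$ and the operators $B_i=\sigma_i^z\sum_{j\ne i}\sigma_j^z$.*

This proves the even part of the baseline found numerically in Ref. [6], which is the part that carries the geometry.

Meng and Shi also find kernel elements that depend on the sampled states and are not conserved. The next theorem removes all such elements, without any genericity assumption.

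**Theorem 3 (energy window).** *For each $k$ there is a constant $w_k$ with the following property. Let $J$ be arbitrary, and fix a sector of $S^z$ with lowest energy $E_0$ and an eigenbasis of $H$ in it. Let $O$ conserve $S^z$ and be a sum of terms on at most $k$ sites. If every basis state with energy at most $E_0+w_kg\ln N$ is an eigenvector of $O$, then $[H,O]=0$ on the whole sector.*

Both statements are proved in Appendix D.

### C. Learnability across densities

A *module* is a set of sites such that each outside site is adjacent to all of it or to none of it. A graph with $N\ge4$ is *prime* if it has no module of size between $2$ and $N-1$.

**Corollary.** *Let $G$ be prime, with arbitrary nonzero couplings. The states in the window of Theorem 3, for $k=2$ and $S^z=0$ or $\frac12$, give $\mathcal K=\mathrm{span}(J,\mathbf 1)$. For connected Erdős–Rényi graphs with*

$$8N\ln N\le N_e\le N_p-8N\ln N,$$

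*the readout recovers $G$ from these states with probability $1-O(1/N)$, for both the uniform antiferromagnet and the random-sign model.*

The proof is in Appendix E. For the antiferromagnet the bandwidth is at least $N_e/2$, and $g=O(N_e/N)$ with high probability. The window is then a fraction $O(\ln N/N)$ of the bandwidth.

The readout also applies to the few-state data of Ref. [6]. Whenever their parent subspace equals their $(N^2+3)$-dimensional baseline, comparing $\sigma^x\sigma^x$ coefficients gives $\mathcal K=\mathrm{span}(J,\mathbf 1)$. Section II C then returns the graph at any density. For the antiferromagnet, the ground state supplies the sign (Appendix E). On these instances, any confusion with the complement graph comes from the selection rule.

## IV. Conclusion

Generic Heisenberg models are determined, up to forced shifts, by three eigenstates on every connected non-star graph with $N\ge5$. On a broad class of larger graphs they are determined by one. For uniform and random-sign couplings, a low-energy window gives exact recovery throughout the intermediate densities.

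The readout tolerates measurement error. Suppose $\dim\ker M=2$ and $J_{ij}\in\{0,\pm1\}$, and let $\gamma$ be the smallest positive eigenvalue of $M$. Then $O(N^6\gamma^{-2}\ln(N/\delta))$ copies of each state suffice to sort the pairs into their coupling classes with probability $1-\delta$ (Appendix E).

We have not proved a lower bound on $\gamma$. The window may also contain many states, and it remains open whether a bounded number suffices for exactly uniform couplings on random graphs.

## Appendix A: Spin Sectors and Monodromy

### 1. Conventions

Identify the basis state whose down spins form a set $X$ with the monomial $\prod_{i\in X}x_i$. Then $\sigma_i^+=\partial_i$. We write $\partial_b=\sum_ib_i\partial_i$.

On $n$ sites, let $V_{n,r}$ be the space of multilinear polynomials of degree $r$ annihilated by $\sum_i\partial_i$. These are the highest-weight states of spin $n/2-r$, and $H_K$ acts on a multiplet through its highest-weight state. A *level* is an eigenvector of $H$ in some $V_{n,r}$, up to scale.

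The space $V_{n,r}$ is irreducible under site permutations and has dimension $D_{n,r}=\binom nr-\binom n{r-1}$. For $2\le r\le n/2$, we have $D_{n,r}\ge5$ if $n\ge5$, and $D_{n,r}\ge n$ if $n\ge7$. The operator $C$ acts on it as $c_r=\binom n2-r(n-r+1)$.

On adding a site $N=n+1$,

$$V_{N,r}\cong V_{n,r}\oplus V_{n,r-1}.$$

The first summand is embedded by inclusion, and is absent if $r=N/2$. The map $\partial_N$ takes its orthogonal complement onto $V_{n,r-1}$, and is a multiple of an isometry there by Schur's lemma. We call the two embeddings the *raising* and *lowering lifts*, after their effect on $S$. For $\phi\in V_{n,r}$ we have $P_{iN}\phi=\phi+(x_N-x_i)\partial_i\phi$, so

$$\partial_NP_{iN}\phi=\partial_i\phi.\tag{A1}$$

We allow complex couplings. Simple levels and their spectral projectors are algebraic functions of $J$, and continuation along loops permutes them. Consider a matrix whose entries are polynomial in $J$ and in the projectors of a tuple of levels. Its minors are algebraic functions, which gives three facts.

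- Its generic rank is attained outside a proper algebraic set.
- Its generic rank is the same for tuples related by monodromy.
- Its rank at any point where the levels are simple, or at a limit of such levels, is at most the generic rank.

In particular, an upper bound on $\dim\mathcal K$ for all tuples at a generic point of a spanning tree holds generically on $G$. It therefore suffices to treat trees. We use first-order perturbation theory for semisimple eigenvalues as in Ref. [10].

### 2. Monodromy on trees

**Lemma 1.** *On any tree with $n$ sites and generic couplings, all levels have distinct energies. Monodromy is transitive on the set $\Omega_r$ of levels in each sector. If $n\ge5$ and $r\ge2$, it contains every even permutation of $\Omega_r$, acting trivially on the other sectors.*

*Proof.* We use induction on $n$; the cases $n\le2$ are immediate. Choose leaves $w_1,w_2$ with neighbors $u_1,u_2$, and set $T'=T-w_2$ and $T''=T'-w_1$.

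When $w_2$ is decoupled, each sector has simple spectrum and $\Omega_r=\Omega'_r\sqcup\Omega'_{r-1}$. Loops in the couplings of $T'$ realize the monodromy of $T'$ on these two halves. This gives transitivity for $r=0$ and $r=n/2$.

*Joining the halves.* Fix generic real couplings on $T''$. In a multiplet $\xi$ of $T''$ with nonzero spin $\mathbf L$, the operator $\boldsymbol\sigma_u$ compresses to $f_u(\xi)\mathbf L$. The sum of $f_u$ over a sector is nonzero, by permutation invariance of the trace. Transitivity on $T''$ then makes every $f_u(\xi)$ generically nonzero.

Add the perturbation $\epsilon(P_{u_1w_1}+tP_{u_2w_2})$. In total spin $S>0$, each $\xi$ of spin $S$ gives a two-dimensional degenerate block. All other blocks, including those of total spin zero, are one-dimensional. In the singlet and triplet basis of $w_1w_2$, the first-order matrix is, up to scale and shift,

$$\begin{pmatrix}0&(a-b)\sqrt{S(S+1)}\\(a-b)\sqrt{S(S+1)}&-(a+b)\end{pmatrix},\qquad a=f_{u_1},\quad b=tf_{u_2}.$$

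Its discriminant has simple zeros at

$$t=\frac{f_{u_1}}{f_{u_2}}e^{\pm i\theta_S},\qquad\cos\theta_S=1-\frac2{(2S+1)^2}\in[\tfrac12,1).$$

The prefactors are real, so different values of $S$ give different zeros.

Take a loop from $t=0$ around just one of these points, and then take $\epsilon$ small. The resulting permutation $\tau$ exchanges the two levels of at least one block of spin $S$. It fixes every level outside the two-dimensional blocks of spin $S$. At $t=0$, exchanged levels have spins $S\pm\frac12$ on $T'$, so they lie in different halves. This proves transitivity.

The characteristic polynomials of the sectors are therefore irreducible. Their mean roots $c_r\bar J$ differ, so they generically have no common root.

*Even permutations.* Let $2\le r<n/2$, and let $\Gamma$ be the group induced on $\Omega_r$. If $n=5$, then $\Gamma$ is transitive on five points and has a subgroup with an orbit of size three. Its order is divisible by 15, so it contains the alternating group.

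If $n\ge6$, consider the normal subgroup generated by the three-cycles of $\Gamma$. It is the product of the alternating groups on its orbits, and $\Gamma$ permutes these orbits transitively. By induction, $\Omega_r'$ lies in one orbit.

- For $r=2$, the set $\Omega_r'$ contains more than half the points, so there is only one orbit.
- For $r\ge3$, the set $\Omega'_{r-1}$ also lies in one orbit. Two orbits would have to be the two halves, and $\tau$ would exchange them. But $\tau$ fixes the levels arising from multiplets $\xi$ of spin $S+1$. Again there is only one orbit.

Thus $\Gamma$ contains the alternating group. The monodromy elements that are trivial on all other sectors form a normal subgroup of $\Gamma$ containing $\tau$. Since $|\Omega_r|\ge5$, this subgroup also contains the alternating group.

Finally, let $r=n/2\ge3$. An even permutation of $\Omega'_{r-1}$ acts on $\Omega_r=\Omega'_{r-1}$ and on $\Omega_{r-1}$. The case just proved lets us cancel the second action. ∎

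### 3. Independence of spin flips

**Lemma 2.** *Let $\phi\in V_{n,r}$ be a level of a tree with generic couplings.*

*(i) If $r\ge2$ and $\partial_b\phi=0$, then $b$ is constant.*

*(ii) If $r\ge4$ and $\sum_{i<j}q_{ij}\partial_i\partial_j\phi=0$, then $q\in\mathcal R$.*

*Proof.* The stated solutions always occur, since $\sum_i\partial_i\phi=0$ and $\partial_i^2=0$. It suffices to exclude other solutions for one limit of levels.

Start from the polarized state of a subtree $X$ with $n-r$ sites. Attach the remaining set $Y$ one leaf at a time, always using the lowering lift. The result $\phi_*$ is an iterated limit of levels. Its total spin forces $Y$ to have maximal spin, so it is symmetric within $X$ and within $Y$. In terms of elementary symmetric polynomials,

$$\phi_*=\sum_{k=0}^rt_k\,e_k(X)\,e_{r-k}(Y),\qquad(n-r-k)t_{k+1}=-(k+1)t_k.$$

Every multilinear monomial of degree $r$ therefore occurs. Write $\partial_Y=\sum_{j\in Y}\partial_j$, and likewise for $X$. All monomials of the relevant degree also occur in $\partial_Y\phi_*=-\partial_X\phi_*$ and in $\partial_Y^2\phi_*$. For a multilinear $f$ symmetric in $i,j$,

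$$(\partial_i-\partial_j)f=(x_j-x_i)\partial_i\partial_jf.\tag{A2}$$

For (i), antisymmetrize the equation in two sites $i,j$ of the same group. Equation (A2) gives $b_i=b_j$. The values on the two groups agree because $\partial_Y\phi_*\ne0$.

For (ii), antisymmetrize in two disjoint pairs $ij$ and $kl$, each lying within a group. Equation (A2) gives $q_{ik}-q_{il}-q_{jk}+q_{jl}=0$. After subtracting an element of $\mathcal R$, the array $q$ thus vanishes within each group and equals $b_i+b_j$ across them. Antisymmetrizing in one pair, and applying Eq. (A2) to $\partial_Y\phi_*$, shows that $b$ is constant on each group. What remains is a multiple of $\partial_X\partial_Y$, which does not annihilate $\phi_*$. ∎

## Appendix B: Proof of Theorem 1

A connected non-star graph with $N\ge5$ has a non-star spanning tree: if a spanning tree is a star, exchange one of its edges for an extra edge. We may therefore assume that $G$ is a tree. By Lemma 1, it suffices to treat one triple of levels for each choice of sectors.

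### 1. Five sites

With $\chi_{ijk}=[P_{ij},P_{jk}]$, expansion gives

$$[H_J,H_K]=\sum_{i<j<k}\Delta_{ijk}\chi_{ijk},\qquad\Delta_{ijk}=\det\begin{pmatrix}1&1&1\\J_{ij}&J_{jk}&J_{ki}\\K_{ij}&K_{jk}&K_{ki}\end{pmatrix}.\tag{B1}$$

The commutation criterion $\Delta=0$ is due to Steinigeweg and Schmidt [11]. It implies two rules.

- **(T1)** In a triple with exactly one edge, $K$ agrees on the two non-edges.
- **(T2)** In a triple with two edges and $K=0$ on the non-edge, $K/J$ agrees on the two edges.

The character of $V_{5,2}$ is $5,-1,1,0$ on the identity, three-cycles, double transpositions and five-cycles, respectively. Hence $\mathrm{tr}\,\chi_{ijk}^T\chi_{ijk}=12$ and $\mathrm{tr}\,\chi_{ijk}^T\chi_{ijl}=-4$, while triples sharing one site are orthogonal. The squared Hilbert–Schmidt norm of (B1) on $V_{5,2}$ is thus

$$4\sum_{i<j<k}\Delta_{ijk}^2+4\sum_{i<j<k<l}(\Delta_{ijk}-\Delta_{ijl}+\Delta_{ikl}-\Delta_{jkl})^2.$$

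Commutation on this one sector therefore forces $\Delta=0$.

By (T1) and (T2), $K$ is then a combination of $J$ and $\mathbf 1$ on every induced four-site path. Each of the two non-star trees on five sites is a union of two such paths that share an edge and a non-edge. After subtracting one combination, only a single entry of $K$ remains. For the five-site path it joins the endpoints and vanishes by (T1). For the other tree it joins two leaves $a,b$ with common neighbor $c$, and $K_{ab}(J_{ac}-J_{bc})=0$.

The map $K\mapsto[H,H_K]|_{V_{5,2}}$ therefore generically has kernel $\mathrm{span}(J,\mathbf 1)$ and rank eight.

Suppose that some $K$ outside this kernel had three of the five levels as eigenvectors. Its commutator with $H$ is antisymmetric and annihilates those three. It is thus a nonzero multiple of $\phi_4\phi_5^T-\phi_5\phi_4^T$, formed from the other two. By Lemma 1, all ten such matrices would lie in the image. This contradicts rank eight and proves (i) for $N=5$.

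### 2. Adding a leaf

Let $N\ge6$ and $n=N-1$. The tree contains a four-site path and a leaf outside that path. Label this leaf $N$ and its neighbor $v$. Then

$$H(\epsilon)=H'+\epsilon P_{vN},$$

where $H'$ lives on a non-star tree. Write $J'$ for its couplings and $C'$ for the sum of all exchanges among its $n$ sites.

*Choice of levels.* Choose the three levels so that at $\epsilon=0$ they are lifts of distinct levels $\phi_1,\phi_2,\phi_3$ of $H'$. Use the raising lift for each state with $S\ge1$, and for one doublet if there is any. Use the lowering lift for the rest, which have $r\ge3$. All the $\phi_a$ then have magnon number at least two, and at most one is a singlet, so the induction hypothesis applies.

After relabeling, state 1 is a raising lift. Either state 2 is also a raising lift, or all three states are doublets and $\phi_1,\phi_2$ lie in different sectors.

*Zeroth order.* Write a candidate as $H_{K'}+Q_b$, where $Q_b=\sum_{i\le n}b_iP_{iN}$. At $\epsilon=0$, Eq. (A1) applied to state 1 gives $\partial_b\phi_1=0$. By Lemma 2, $b$ is constant. Subtracting a multiple of $C$ and using induction shows that the kernel at $\epsilon=0$ is spanned by $H'$, $C'$ and $C$.

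*First order.* Suppose that the generic dimension exceeds two. It then equals three for all small $\epsilon$, so the kernel varies analytically. It contains a family

$$O(\epsilon)=C'+\epsilon(H_{K'}+Q_b)+\cdots.$$

Each of the three states satisfies $[H(\epsilon),O(\epsilon)]\psi_a(\epsilon)=0$. At first order,

$$\big([P_{vN},C']+[H',H_{K'}]+[H',Q_b]\big)\psi_a(0)=0.$$

The operator in parentheses is antisymmetric. By Eq. (A1), its block from $V_{n,r}$ to $V_{n,r-1}$ inside $V_{N,r}$ is proportional to

$$W_b^{(r)}=[H',\partial_b]+\kappa_r\partial_v,\qquad\kappa_r=c_r-c_{r-1}\ne0.$$

Let $r_a$ be the magnon number of $\psi_a$. State 1 gives

$$(H'-E_1)\partial_b\phi_1=-\kappa_{r_1}\partial_v\phi_1.\tag{B2}$$

State 2 gives, according to its lift,

$$W_b^{(r_2)}\phi_2=0\quad\text{or}\quad\big(W_b^{(r_2)}\big)^T\phi_2=0.\tag{B3}$$

*From two levels to a whole sector.* By Lemma 1, $H'-E_1$ is invertible on $V_{n,r_1-1}$. By Lemma 2, Eq. (B2) therefore fixes $b$ up to a constant, and constants do not affect $W_b$.

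Joint solvability of (B2) and (B3) is an equality of ranks, valid for generic $J'$. By Lemma 1, it persists when $\phi_2$ is replaced by any level of its sector other than $\phi_1$. Since $\phi_1$ alone fixes $b$, the same $b$ works for all these levels. If $\phi_1$ belongs to that sector, both lifts are raising, and (B2) covers it. Hence $W_b^{(r_2)}=0$ on all of $V_{n,r_2}$, where $2\le r_2\le n/2$.

*The tree must be a star.* We have

$$[H',\partial_b]=\sum_{i<j}d_{ij}A_{ij},\qquad d_{ij}=J'_{ij}(b_i-b_j),\quad A_{ij}=(\partial_j-\partial_i)P_{ij}.$$

Vanishing on $V_{n,r_2}$ is preserved under conjugation by site permutations. Antisymmetrizing over three sites, say $1,2,3$, gives

$$(d_{12}+d_{23}+d_{31})(A_{12}+A_{23}+A_{31})=0.$$

The operator factor is nonzero. It sends $(x_1-x_2)(x_3-x_4)f$ to $2(2x_3-x_1-x_2)f$, where $f$ is a product of $r_2-2$ singlets on other sites.

All triangle sums of $d$ therefore vanish, so $d_{ij}=h_i-h_j$ for some $h$. Now $d$ vanishes on non-edges, and the complement of a non-star tree is connected. Thus $d=0$. This leaves $\partial_v=0$ on $V_{n,r_2}$, which is false. The contradiction proves (i).

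### 3. Singlets

Three singlets are, at $\epsilon=0$, lifts of three doublets of $H'$. Subtracting $\sum_{i\le n}K_{iN}R_i$ from a candidate removes all its couplings to site $N$. By (i), the remainder is a combination of $H'$ and $C'=C-R_N$. Hence $\dim\mathcal K\le N+1$ generically.

Equality holds because $\mathcal K\supseteq\mathbb RJ+\mathcal R$, and a generic $J$ has a nonzero cycle sum (2). ∎

## Appendix C: Proof of Theorem 2

We construct a limit of levels that is a superposition of four products of levels of the two parts. Theorem 1 can then be applied within each part.

### 1. Independent energy differences

**Lemma 3.** *On a tree with $n\ge9$ sites, let $\alpha_0,\dots,\alpha_4$ be distinct levels, of which $\alpha_1,\dots,\alpha_4$ have $r\ge2$. The four functions $E_{\alpha_s}-E_{\alpha_0}$ generically have independent gradients.*

*Proof.* Suppose one gradient lies in the span of the other three. Since $D_{n,r}\ge7$, Lemma 1 lets us move its level through its sector while fixing the other four levels. The spectra of that sector, modulo a common shift, would then form a set of dimension at most three.

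Now decouple $r-1$ successive leaves. The spectrum of the sector then includes the one-magnon energies of a tree with $m=n-r+1\ge6$ sites. Up to sign and shift, these are the $m-1$ nonzero eigenvalues of its weighted Laplacian.

Those eigenvalues are independent functions of the couplings. Indeed, attaching the $m$th site with weight $\epsilon$ creates an eigenvalue $\epsilon m/(m-1)+O(\epsilon^2)$. The Jacobian at $\epsilon=0$ is therefore block triangular, and nonsingular by induction. The dimension is thus at least $m-2\ge4$, a contradiction. ∎

### 2. Choice of sectors

Join non-star spanning trees $A$ and $B$ of the two parts by an edge $uv$. We first prove the claim for $S>0$ under the weaker assumptions $|A|\ge|B|\ge9$ and $r\ge7$.

The sector of spin $S$ is a sum of blocks $V^A_j\otimes V^B_{j'}$, now labeled by spins, with $|j-j'|\le S\le j+j'$. Between two blocks, $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_l$ with $i\in A$ and $l\in B$ is a tensor product of reduced spin operators, multiplied by a $6j$ coefficient. The reduced operator that raises spin is a nonzero multiple of $\partial_i$, and the one that lowers spin is a nonzero multiple of its transpose. The one that preserves a positive spin is a nonzero multiple of $R_i$, formed within its own part, plus a constant.

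We use the following consequence of the product formulas for $6j$ symbols with one entry equal to 1 [12]. When both blocks exist, the coefficient is nonzero if the two spins change by one in the same direction. It is also nonzero if one spin changes by one and the other is unchanged and positive.

Set $j'=|B|/2-2$ and $j=\min(|A|/2-2,\ j'+S)$. Then $0\le j-j'\le S$, the number $S+j-j'$ is a positive integer, and $j+j'-3\ge S$. Hence the four blocks

$$(j,j'),\quad(j-1,j'),\quad(j-1,j'-1),\quad(j-2,j'-1)\tag{C1}$$

all exist. All these spins are positive, and all the magnon numbers are at least two. Choose distinct levels $\alpha_1,\dots,\alpha_4$ of $A$ and distinct levels $\beta_1,\dots,\beta_4$ of $B$ with these spins.

### 3. A resonant limit

Define $\Phi_A=(E_{\alpha_s}-E_{\alpha_1})_{s=2,3,4}$, and define $\Phi_B$ likewise. By Lemma 3, the values of each map on generic couplings contain a nonempty Zariski-open subset of $\mathbb C^3$. We can therefore choose complex couplings, generic on each part separately, with

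$$\Phi_A=-\Phi_B=\omega$$

for a generic $\omega\in\mathbb C^3$. The four products $\alpha_s\otimes\beta_s$ then have equal energy under $H_A+H_B$.

We can also ensure that no other product has this energy. For any other level $\alpha$ of $A$, Lemma 3 shows that $E_\alpha-E_{\alpha_1}$ varies along the fiber of $\Phi_A$. The same holds for $B$. A small generic move within the two fibers removes every coincidence involving such a level. The products $\alpha_s\otimes\beta_t$ with $s\ne t$ are nonresonant because the $\beta_t$ have distinct energies.

The operator $P_{uv}$ has nonzero matrix elements between product 2 and each of the other three. To see this, suppose a reduced matrix element between distinct levels vanished generically. By Lemma 1, all such elements between the same sectors would vanish. For adjacent sectors this would mean $\partial_u=0$, which is false. Within one sector it would make $R_u$ diagonal, contrary to Theorem 1. The same reasoning applies at $v$.

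Now add $\epsilon(P_{uv}+H_{\delta J})$, with $\delta J$ supported on the tree $A$. On the four resonant products, $H_{\delta J}$ compresses to a diagonal matrix. By Lemma 3, the differences of its entries can be prescribed freely. Take them large and distinct. The first-order matrix then has a simple eigenvector near product 2, and all four of its components are nonzero. As $\epsilon\to0$, we obtain a limit of simple levels

$$\psi_*=\sum_{s=1}^4z_s\,\alpha_s\otimes\beta_s,\qquad z_s\ne0.$$

### 4. The kernel of the limit

Suppose that $H_K\psi_*\in\mathbb C\psi_*$. The block $(j+1,j'+1)$ is reached only from product 1, so

$$\sum_{i\in A,\,l\in B}K_{il}\,\partial_i\alpha_1\otimes\partial_l\beta_1=0.$$

By Lemma 2(i), $K_{il}=a_i+b_l$. The terms with coefficients $a_i$ commute with all permutations of $B$, so they act only on the first tensor factor. Likewise, the terms with coefficients $b_l$ act only on the second.

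In block $(j,j')$, take the coefficient of $\beta_2$. This gives $\partial_a\alpha_2\in\mathbb C\alpha_1$. If $a$ were not constant, $\alpha_1$ would lie in the span of the vectors $\partial_i\alpha_2$, which has dimension $|A|-1$. By Lemma 1, so would every level in the sector of $\alpha_1$. That sector has dimension at least $|A|$, so $a$ is constant.

In block $(j-1,j')$, the coefficient of $\alpha_3$ now gives $\partial_b\beta_3\in\mathbb C\beta_2$. The same argument shows that $b$ is constant.

After subtracting a multiple of $C$, we have $H_K=H_{K_A}+H_{K_B}$. The blocks (C1) are distinct, so each product is separately an eigenvector, with the same eigenvalue. Each $\alpha_s$ is then an eigenvector of $H_{K_A}$, and each $\beta_s$ is an eigenvector of $H_{K_B}$.

Apply Theorem 1 to both parts and subtract a multiple of $H_A+H_B$. What remains is $\lambda H_A+\mu C_A+\nu C_B$. Equality of its four eigenvalues reads

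$$\lambda\omega+\mu\,(x,x,y)+\nu\,(0,x',x')=0,$$

where $x,x',y$ are fixed nonzero differences of Casimir eigenvalues. For generic $\omega$, this forces $\lambda=\mu=\nu=0$.

The kernel of $\psi_*$ thus has dimension two. By Appendix A, so does the kernel of every generic level in the sector.

### 5. Singlets

Let $S=0$ and $r\ge8$, with both parts of size at least ten. Every vertex of a non-star tree lies on a four-site path. Choose such a path in $A$ through $u$, and remove a leaf of $A$ outside it. The singlet becomes a doublet with $r\ge7$ on a tree covered above. The argument of Appendix B 3 then gives $\mathcal K=\mathbb RJ+\mathcal R$. ∎

## Appendix D: Larger Operator Libraries

### 1. Proof of the Proposition

A state with definite $S$ and $S^z=0$ is an eigenvector of the global spin flip. The eigenvalue equation therefore splits into even and odd parts, and the odd part of the operator annihilates the state.

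Write the even part as $H_K+\sum_{i<j}q_{ij}\sigma_i^z\sigma_j^z$, up to a constant. Only its rank-two tensor component can raise $S$ by two, and the Clebsch–Gordan coefficient $\langle S,0;2,0|S+2,0\rangle$ is nonzero. The Wigner–Eckart theorem thus gives $\sum q_{ij}\partial_i\partial_j\phi=0$ for the highest-weight state $\phi$.

For the state with $r\ge4$, Lemma 2(ii) gives $q_{ij}=a_i+a_j$. The anisotropic term is then $\sum_ia_iB_i$, which is a scalar when $S^z=0$. Hence $K\in\mathcal K=\mathrm{span}(J,\mathbf 1)$. ∎

### 2. Proof of Theorem 3

Put $F=[H,O]$. It conserves $S^z$, has terms on at most $k+1$ sites, and annihilates every state in the window. On the chosen sector, let $\|F\|$ be the operator norm, and let $\|F\|_2^2$ be the normalized trace of $F^\dagger F$. The group $\mathcal U$ generated by the $P_{ij}$ and the $\sigma_i^z$ acts irreducibly on this sector.

*Comparison of norms.* Restrict to the sector all operators that conserve $S^z$ and have terms on at most $k+1$ sites. They form a $\mathcal U$-invariant space of dimension $d\le(4N)^{k+1}$. For any orthonormal basis $F_a$ of this space, $\sum_aF_a^\dagger F_a$ is invariant, so it equals $d$ times the identity. Choosing the first basis element parallel to $F$ gives

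$$\|F\|^2\le d\,\|F\|_2^2.\tag{D1}$$

*Averaging by few-site unitaries.* On operators with terms on at most $m=2k+2$ sites, define

$$\mathcal L(X)=\sum_{i<j}(X-P_{ij}XP_{ij})+\tfrac12\sum_i(X-\sigma_i^zX\sigma_i^z).$$

The two sums are commuting positive semidefinite maps. The second has eigenvalues in $\{0,\dots,m\}$. The first acts by an integer on each irreducible representation of the permutation group. Each Pauli string is fixed by the permutations of the sites outside its support, so only Young diagrams with at most $m$ boxes outside the first row occur.

Thus $\mathcal L$ has at most $\ell$ distinct nonzero eigenvalues, all positive integers, where $\ell$ depends only on $k$. The average over $\mathcal U$ is the projection onto $\ker\mathcal L$, which equals

$$\prod_{\lambda\ne0}(1-\mathcal L/\lambda).$$

Each factor is a combination of conjugations on at most two sites, with total absolute coefficient at most $1+N^2$. Apply this projection to $F^\dagger F$, and take the expectation in a ground state $\psi_0$ of the sector. This gives

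$$\|F\|_2^2\le(1+N^2)^\ell\max_U\|FU\psi_0\|^2,\tag{D2}$$

where $U\in\mathcal U$ acts on at most $s=2\ell$ sites.

*Leakage from the window.* We use the imaginary-time argument of Arad, Kuwahara and Landau [13]. Each commutator with a bond adds at most one site to the support. Hence

$$\|\mathrm{ad}_H^{\,p}U\|\le(2g)^p\,s(s+1)\cdots(s+p-1).$$

For $\beta=1/(4g)$, summing the series gives $\|e^{\beta H}Ue^{-\beta H}\|\le2^s$. The part of $U\psi_0$ above energy $E_0+w$ therefore has norm at most $4^\ell e^{-w/(4g)}$. Since $F$ annihilates the rest, Eqs. (D1) and (D2) give

$$\|F\|^2\le(4N)^{k+1}\,[16(1+N^2)]^\ell\,e^{-w/(2g)}\,\|F\|^2.$$

For $w=w_kg\ln N$ with $w_k$ large enough, the prefactor is below one for all $N\ge2$. Thus $F=0$ on the sector. ∎

## Appendix E: Random Graphs and Measurement Error

### 1. Prime graphs

If $K\in\mathcal K$, Theorem 3 gives $[H,H_K]=0$ on a sector that meets every multiplet. By rotation invariance, the commutator vanishes identically. The operators $\chi_{ijk}$ have distinct Pauli supports, so $\Delta=0$ in Eq. (B1).

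We use Gallai's theorem [14]: in a prime graph, any two edges are joined by a chain of edges in which consecutive members share a vertex and have nonadjacent other ends. The complement of a prime graph is also prime.

Applied to the complement, the theorem and (T1) make $K$ constant on non-edges. Subtract that constant. Applied to $G$, the theorem and (T2) make $K/J$ constant on edges. Hence $\mathcal K=\mathrm{span}(J,\mathbf 1)$.

### 2. The sign for a uniform antiferromagnet

Let $G$ be connected, and neither a star nor complete. The ground state has $r\ge1$. It lies strictly below the mean of its sector unless $H$ is a scalar there.

For $r=1$, this would make the graph Laplacian scalar on zero-sum vectors, forcing $G$ to be complete. For $r\ge2$, all products of $r$ singlets with polarized remaining spins would have equal energy. Re-pairing four sites would then make every cycle sum (2) of $J$ vanish, so $J\in\mathcal R$. The only connected graphs whose adjacency arrays have the form $a_i+a_j$ are stars and complete graphs. The ground state therefore fixes the sign in Eq. (1).

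### 3. Probability of primality

First include edges independently with probability $p=N_e/N_p$, and let $q=\min(p,1-p)\ge16\ln N/N$. A given set of size $2\le m\le N-1$ is a module with probability

$$[p^m+(1-p)^m]^{N-m}\le e^{-q(m-1)(N-m)}.$$

With $h=\min(m,N-m)$, we have $(m-1)(N-m)\ge hN/4$ and $\binom Nm\le N^h$. The probability that some such module exists is therefore at most $2\sum_{h\ge1}N^{-3h}=O(N^{-3})$.

Conditioning on the most likely edge count, $N_e$, costs a factor of at most $N_p+1$. Prime graphs are connected, so conditioning on connectivity does not increase the failure probability. In the random-sign model, both signs occur except with probability $2^{1-N_e}$. This proves the Corollary. ∎

### 4. Stability

Let $\hat M$ be a symmetric estimate with $\|\hat M-M\|\le\eta$. Let $\hat{\mathbf u}$ be a lowest unit eigenvector of its compression to $\mathbf 1^\perp$. Its eigenvalue has modulus at most $\eta$, so $\|M\hat{\mathbf u}\|\le2\eta$. Therefore

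$$\min_\pm\|\hat{\mathbf u}\mp\mathbf u\|\le2\sqrt2\,\eta/\gamma.$$

For $J_{ij}\in\{0,\pm1\}$, distinct entries of $\mathbf u$ differ by at least $N_p^{-1/2}$. If $\eta\le\gamma/(12\sqrt{N_p})$, each entry is estimated to within less than a quarter of this spacing. Sorting the entries and cutting at gaps larger than $\frac12N_p^{-1/2}$ recovers the coupling classes exactly.

It suffices to estimate each entry of $M$ to accuracy $\eta/N_p$. The entries involve bounded observables on at most four spins, so classical shadows [15] achieve this with $O(N^6\gamma^{-2}\ln(N/\delta))$ copies of each state.

## References

1. E. Chertkov and B. K. Clark, Phys. Rev. X **8**, 031029 (2018).
2. X.-L. Qi and D. Ranard, Quantum **3**, 159 (2019).
3. J. Zhou and D. L. Zhou, arXiv:2109.07676 and arXiv:2404.05936.
4. S. Di Rocco, B. Sturmfels and S. Sverrisdóttir, *Eigenvector Varieties*, arXiv:2606.20432.
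5. T. Bergamaschi, *The stationarity test: a framework for learning quantum many-body systems from their thermal states*, arXiv:2610.01074.
6. Y.-M. Meng and Z.-Y. Shi, *O-Sensing: Operator Sensing for Interaction Geometry and Symmetries*, arXiv:2603.03826.
7. S. Liao and L. Rybnikov, *Maximal transitivity of the cactus group on standard Young tableaux*, arXiv:2506.16561.
8. M. Gaudin, J. Phys. (Paris) **37**, 1087 (1976).
9. B. Bollobás, *Random Graphs*, 2nd ed. (Cambridge University Press, 2001), Ch. 8.
10. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.
11. R. Steinigeweg and H.-J. Schmidt, *Classes of integrable spin systems*, arXiv:math-ph/0504009.
12. A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton University Press, 1957), Ch. 7 and Table 5.
13. I. Arad, T. Kuwahara and Z. Landau, J. Stat. Mech. (2016) 033301.
14. T. Gallai, Acta Math. Acad. Sci. Hungar. **18**, 25 (1967).
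15. H.-Y. Huang, R. Kueng and J. Preskill, Nat. Phys. **16**, 1050 (2020).
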